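\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of the Rigidity of Homogeneous Gradient Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wylie showed that a function on a homogeneous space whose Hessian is invariant and divergence free is a function on a Euclidean factor. We prove this by computing one divergence, without curvature or Lie theory. The proof extends to cocompact groups of isometries. The same point of view gives short proofs of their structure theorems for the equations $\Hess f=q$ and $\Hess w=wq$, the latter with a necessary correction.
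\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold and $q$ a symmetric two-tensor that is preserved by a group $G$ of isometries. We write $F(q)$ and $W(q)$ for the spaces of smooth solutions to
\[
\Hess f=q\qquad\text{and}\qquad \Hess w=wq.
\]
The first equation includes gradient solitons of curvature flows and the second includes quasi-Einstein metrics. The group permutes the solutions but need not fix any of them, as $|x|^2$ on Euclidean space shows. Nevertheless, the length of the shortest gradient of a solution at a given point is an invariant function. This is all we shall need to know about $G$ to prove the main theorem of Petersen and Wylie \cite[Theorem 1.1]{PW}.

\begin{theorem}\label{thm:main}
Suppose that $G$ acts transitively and that $q$ is $G$-invariant with $\dv q=0$. If $f\in F(q)$ is non-constant, then $M$ is isometric to $N\times\R^k$, $k\geq1$, and $f$ depends only on the Euclidean variable.
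\end{theorem}

The case of Ricci solitons goes back to \cite{PW09}, where the largest Euclidean factor is split off and the Killing fields of the other factor are studied. A locally homogeneous version of that case is given in \cite[Appendix A]{KP}. The proof of Theorem \ref{thm:main} in \cite{PW} splits the metric, then the group, and then the function. It identifies the remaining factor as a one-dimensional extension and excludes this possibility with the Bochner formula. The argument closest to ours is the proof of \cite[Theorem 9.1]{GRF}, which concerns shrinking generalized Ricci solitons. It passes to the de Rham decomposition of the universal cover and notes that the component of $\nabla f$ along the non-Euclidean factor is invariant, and that both its length and the Laplacian of $f$ along that factor are constant.

We also start by splitting off a Euclidean factor and taking the component $Y$ of $\nabla f$ along the other factor. These ideas belong to the works just cited. The simplification is that the gradient of $\frac12|Y|^2$ is $q(Y,\cdot)$, so that the hypothesis $\dv q=0$ can be applied to it directly. We do not need to split $f$ or $G$, to pass to a cover, to know that any trace of $q$ is constant, or to mention curvature. The complete proof consists of the elementary Lemma \ref{lem:split} and the two paragraphs of Section \ref{sec:proof}. As it uses so little, it also proves a stronger statement.

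\begin{theorem}\label{thm:cocompact}
Theorem \ref{thm:main} remains true if, instead of transitivity, we assume that $M$ is complete and is covered by the $G$-translates of a compact set.
\end{theorem}

The rest of the paper recovers the two structure theorems of \cite{PW} that have no hypothesis on $\dv q$. In these $G$ is a Lie group acting smoothly and transitively. Following \cite{PW}, we call $M=G/G_x$ a \emph{one-dimensional extension} if some surjective Lie group homomorphism $G\to\R$ vanishes on $G_x$. Below, $r$ denotes a function with $G$-invariant unit gradient that induces this homomorphism, and the metric has the form $dr^2+g_r$; see Lemma \ref{lem:ext}. The first result is \cite[Theorem 3.6]{PW}.

\begin{theorem}\label{thm:F}
Let $M$ be $G$-homogeneous, $q$ be $G$-invariant, and $f\in F(q)$. Then $M=N\times\R^k$, $k\geq0$, and either $f$ depends only on the Euclidean variable, or $N$ is a one-dimensional extension and $f(x,y)=ar(x)+v(y)$ for a constant $a>0$ and a function $v$ on $\R^k$.
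\end{theorem}

The second is a corrected form of \cite[Theorem 1.5]{PW}. Its original proof rests on the warped product rigidity theorems of He, Petersen, and Wylie \cite{HPW}, which we do not use.

\begin{theorem}\label{thm:W}
Let $M$ be $G$-homogeneous and $q$ be $G$-invariant. If $W=W(q)$ contains a non-constant function, then one of the following holds.
\begin{enumerate}
\item $M=N\times\Sigma$, where $N$ is homogeneous (possibly a point), $\Sigma$ is a simply connected space of constant curvature and dimension $\dim W-1\geq1$, and the elements of $W$ are functions on $\Sigma$.
\item $M=(N\times\R)/\pi_1(M)$, where $N$ is homogeneous, and $W$ lifts to the space of solutions of $w''=\tau w$ on $\R$ for a constant $\tau<0$.
\item $M$ is a one-dimensional extension and $e^{ar}\in W$ for some $a>0$.
\end{enumerate}
If $q$ is Codazzi, i.e., $\nabla q$ is totally symmetric, then (1) or (2) holds.
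\end{theorem}

\begin{remark}
The statement in the arXiv version of \cite{PW} also asserts that $\dim W=1$ in the last case. Example \ref{ex:sol} shows that this has to be dropped. We do not discuss the trace-free equations of \cite{PW}.
\end{remark}

Section 2 contains the preliminaries. Theorems \ref{thm:main}, \ref{thm:cocompact}, and \ref{thm:F} are proved in Section 3, and Theorem \ref{thm:W} in Section 4.

\section{Preliminaries}

We write $Q$ for the self-adjoint operator dual to $q$, and $\dv q=\sum_i(\nabla_{E_i}q)(E_i,\cdot)$, where $E_i$ is an orthonormal frame. Recall that homogeneous spaces are complete.

\subsection{Affine functions}

A function is \emph{affine} if its Hessian vanishes. The next lemma is classical.

\begin{lemma}\label{lem:split}
A complete manifold $M$ is isometric to $N\times\R^k$, $k\geq0$, where all affine functions on $N$ are constant. The affine functions on $M$ are then the affine functions of the Euclidean variable.
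\end{lemma}

\begin{proof}
Suppose $v$ is affine and non-constant, and scale it so that $|\nabla v|=1$. As $\nabla v$ is parallel, its flow $\phi_t$ consists of isometries, and $v\circ\phi_t=v+t$. Thus $(x,t)\mapsto\phi_t(x)$ is an isometry from $v^{-1}(0)\times\R$ onto $M$. Repeat this on $v^{-1}(0)$ for as long as possible. Finally, an affine function on $M$ is affine on each totally geodesic slice $N\times\{y\}$, and so is constant there.
\end{proof}

\subsection{Tools for the structure theorems}

Nothing in this subsection is needed for Theorems \ref{thm:main} and \ref{thm:cocompact}. The following is essentially \cite[Lemma 2.4]{PW}.

\begin{lemma}\label{lem:ext}
If $M$ is $G$-homogeneous and $\nabla r$ is a $G$-invariant unit vector field, then $M$ is a one-dimensional extension and $g=dr^2+g_r$.
\end{lemma}

\begin{proof}
The flow of $\nabla r$ identifies $M$ with $\R\times r^{-1}(0)$ and puts $g$ in the stated form. For $\gamma\in G$ the function $r\circ\gamma-r$ is a constant $\chi(\gamma)$. The map $\chi$ is a smooth homomorphism that vanishes on $G_x$. It is onto because $r$ is onto and $G$ is transitive.
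\end{proof}

An isometry of a product that preserves the tangent distributions of both factors is a product $\gamma_1\times\gamma_2$ of isometries. This applies to every isometry in the situation of Lemma \ref{lem:split}, since $T\R^k$ is spanned by the gradients of affine functions. In Section 4 we also use de Rham's theorem \cite[Chapter IV, \S6]{KN}: a complete simply connected manifold with a parallel distribution is the Riemannian product of a leaf of this distribution and a leaf of its orthogonal complement.

\section{$F$}

\subsection{The divergence free case}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=N\times\R^k$ as in Lemma \ref{lem:split} and let $Y$ be the component of $\nabla f$ tangent to $N$. The elements of $F(q)$ are obtained by adding affine functions to $f$. This leaves $Y$ unchanged and alters the Euclidean component of $\nabla f$ at a given point $p$ arbitrarily. Hence
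\begin{equation}\label{eq:min}
|Y|(p)=\min_{h\in F(q)}|\nabla h|(p).
\end{equation}
Since $G$ permutes $F(q)$, the function $|Y|$ is $G$-invariant, and therefore constant.

In a product, $\nabla_XY$ is the $N$-component of $\nabla_X\nabla f=QX$. So $g(\nabla_XY,Y)=g(QX,Y)$, which says that $\frac12\nabla|Y|^2=QY$. Taking the divergence gives
\begin{equation}\label{eq:key}
\tfrac12\Delta|Y|^2=(\dv q)(Y)+\sum_i g(QE_i,\nabla_{E_i}Y)=(\dv q)(Y)+|\nabla Y|^2.
\end{equation}
As $|Y|$ is constant and $\dv q=0$, we get $\nabla Y=0$. But $Y$ is the gradient of $f$ along each slice $N\times\{y\}$. So $f$ is affine on each slice, and hence constant on it by the choice of $N$. Since $f$ is non-constant, $k\geq1$.
\end{proof}

\subsection{Extensions}

Transitivity was only used to see that $|Y|$ is constant.

\begin{proof}[Proof of Theorem \ref{thm:cocompact}]
By \eqref{eq:min}, $|Y|^2$ is $G$-invariant, so it attains its maximum. By \eqref{eq:key} it is subharmonic. The strong maximum principle makes it constant, and we finish as before.
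\end{proof}

\begin{remark}
When $k=0$, \eqref{eq:key} is the usual first step toward the Bochner formula, before any derivatives are commuted. Commuting them gives $\dv q=d\Delta f+\Ric(\nabla f,\cdot)$. On a homogeneous space $\Delta f=\tr q$ is constant and $\Ric$ vanishes on $T\R^k$, so \eqref{eq:key} becomes
\[
\Ric(\nabla f,\nabla f)=(\dv q)(Y)=-|\nabla Y|^2.
\]
Thus the hypothesis $\Ric(\nabla f,\nabla f)\geq0$ of \cite[Remark 1.2]{PW} can also be used in place of $\dv q=0$.
\end{remark}

Without any hypothesis on $\dv q$, we take the Laplacian of $|Y|^2$ in the Euclidean directions only.

\begin{proof}[Proof of Theorem \ref{thm:F}]
Keep the notation above. By \eqref{eq:min}, $a=|Y|$ is constant. In fact $Y$ is $G$-invariant, as $Y_p$ is the unique shortest vector among the $\nabla h|_p$, $h\in F(q)$. If $a=0$ we are done, so assume $a>0$.

Let $\partial_i$ be the coordinate fields of $\R^k$. The trace of $q$ on $T\R^k$ is invariant, so $\sum\partial_i^2f$ is constant. Its gradient along $N$ is $\sum\partial_i^2Y$, which therefore vanishes. Thus
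\[
0=\tfrac12\sum_i\partial_i^2|Y|^2=\sum_i|\partial_iY|^2.
\]
So $Y(x,y)$ does not depend on $y$. With $r(x)=f(x,0)/a$ this means that $f(x,y)=ar(x)+v(y)$ and $Y=a\nabla r$. Now $G$ acts transitively on $N$ through $\gamma\mapsto\gamma_1$ and preserves the unit field $\nabla r$, so Lemma \ref{lem:ext} applies to $N$.
\end{proof}

\section{$W$}

We begin with the example mentioned in the introduction.

\begin{example}\label{ex:sol}
On $\R^3$ consider the Sol metric and the tensor
\[
g=dr^2+e^{2r}dx^2+e^{-2r}dy^2,\qquad q=dr^2+e^{2r}dx^2-e^{-2r}dy^2.
\]
Both are invariant under the transitive group of maps $(r,x,y)\mapsto(r+t,e^{-t}x+b,e^ty+c)$. A direct calculation shows that $e^r$ and $xe^r$ lie in $W(q)$, so $\dim W\geq2$. Since $\Ric=-2\,dr^2$ has rank one, this three-manifold neither has constant curvature nor is locally a product.
\end{example}

Now assume the hypotheses of Theorem \ref{thm:W}. We use the following objects from \cite[Sections 1 and 3]{HPW}. Along a geodesic $c$ each $w\in W$ satisfies the linear equation $w''=q(\dot c,\dot c)w$, so $w$ is determined by $w(p)$ and $\nabla w|_p$. Let $\dim W=k+1$. By transitivity the functions in $W$ have no common zero. Hence $W_p=\{v\in W\mid v(p)=0\}$ has dimension $k$, and
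\[
\cF_p=\{\nabla v|_p\mid v\in W_p\}
\]
is a smooth invariant distribution of rank $k$. Among the solutions with value $1$ at $p$, let $u_p$ be the one with the shortest gradient at $p$, and set $Z_p=\nabla u_p|_p$. The field $Z$ takes the place of $Y$. It is invariant and perpendicular to $\cF$. Since $w-w(p)u_p\in W_p$, we have
\begin{equation}\label{eq:Z}
\nabla w-wZ\in\cF\qquad\text{for all }w\in W.
\end{equation}
In particular $Z$ is smooth.

The bilinear form in the next proposition appears in \cite[Section 1]{HPW} in the case where $q$ is a multiple of $g$.

\begin{proposition}\label{prop:mu}
There is a constant $\tau$ such that $Q=\tau I$ on $\cF$ and the function
\[
\mu(w,z)=g(\nabla w,\nabla z)-\tau wz
\]
is constant on $M$ for all $w,z\in W$.
\end{proposition}

\begin{proof}
If $k=0$, take $\tau=|Z|^2$ and use \eqref{eq:Z}. Otherwise let $v\in W_p$ be nonzero. Whenever a field of the form $vX$ is a gradient, $X_p$ is a multiple of $\nabla v|_p$, because $0=d(vX^\flat)=dv\wedge X^\flat$ at $p$. We use this twice.

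First, $\frac12\nabla|\nabla v|^2=vQ\nabla v$. So every nonzero vector of $\cF_p$ is an eigenvector of $Q$. Thus $Q=\tau I$ on $\cF$, and $\tau$ is constant by homogeneity. Next, \eqref{eq:Z} gives
\[
\nabla\mu(w,z)=z(Q-\tau I)\nabla w+w(Q-\tau I)\nabla z=2wz(Q-\tau I)Z.
\]
Taking $w=v$ and $z=u_p$ shows that $(Q-\tau I)Z_p\in\cF_p$. But the image of the self-adjoint operator $Q-\tau I$ is perpendicular to $\cF$. So $(Q-\tau I)Z=0$.
\end{proof}

Thus $\mu$ is a symmetric bilinear form on $W$. Evaluating it at $p$, we see that it is positive definite on $W_p$ and that
\begin{equation}\label{eq:kappa}
\mu(u_p,w)=\kappa\,w(p),\qquad\text{where }\kappa=|Z|^2-\tau\text{ is constant}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:W}]
\emph{The case $\kappa=0$.} For every $p$ the null space of $\mu$ is spanned by $u_p$. So the $u_p$ are all multiples of one function $u$. It has no zeros, so we may take it to be positive, and then $Z=\nabla\log u$. If $Z=0$, then $u$ is constant, $q=0$, and Lemma \ref{lem:split} gives (1). If $a=|Z|>0$, then Lemma \ref{lem:ext} with $r=a^{-1}\log u$ gives (3).

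\emph{The case $\kappa\neq0$.} Now $\mu$ is positive definite or Lorentzian, and $k\geq1$. Define $\Phi:M\to W$ by $\Phi(p)=u_p/\kappa$. By \eqref{eq:kappa} we have $\mu(\Phi(p),w)=w(p)$. It follows that $\Phi$ is smooth and
\[
\Hess\Phi=q\,\Phi,\qquad\mu(\Phi,\Phi)=1/\kappa.
\]
So $\Phi$ maps into a component $\Sigma$ of the quadric $\mu(w,w)=1/\kappa$. With the metric induced by $\mu$, this is a $k$-dimensional round sphere or hyperbolic space (a circle or a line if $k=1$). Differentiating $\mu(\Phi,\Phi)$ once and twice gives
\[
\mu(d\Phi,\Phi)=0,\qquad q=-\kappa\,\Phi^*\mu.
\]
The first equation shows that $\Phi^*\mu$ is parallel, since
\[
(\nabla_X\Phi^*\mu)(X',X')=2q(X,X')\,\mu(\Phi,d\Phi(X'))=0.
\]
It also shows that $g(X,Z_p)=du_p(X)=\mu(d\Phi(X),u_p)=0$ for all $X\in T_pM$. Hence $Z=0$ and $\tau=-\kappa$. By \eqref{eq:Z}, $d\Phi$ vanishes on $\cF^\perp$, while on $\cF$ the second equation gives $\Phi^*\mu=g$. So the parallel tensor $\Phi^*\mu$ represents the orthogonal projection onto $\cF$.

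By de Rham's theorem the universal cover of $M$ is a product $\widetilde N\times\widetilde\Sigma$, with $\widetilde\Sigma$ tangent to $\cF$. The lift of $\Phi$ factors through a local isometry $\widetilde\Sigma\to\Sigma$, which is a covering by completeness. Deck transformations and lifts of elements of $G$ respect the splitting, so in particular $\widetilde N$ is homogeneous. If $\Sigma$ is simply connected, then $\widetilde\Sigma=\Sigma$, and deck transformations act trivially on this factor as they preserve $\Phi$. So $M=N\times\Sigma$ with $N$ homogeneous. As $w=\mu(\Phi,w)$ for $w\in W$, this is (1). Otherwise $\Sigma$ is a circle, $\widetilde\Sigma=\R$, $\tau=-\kappa<0$, and $\dim W=2$. This is (2).

\emph{The Codazzi condition.} We have to exclude the case where $Z=\nabla\log u=a\nabla r$ with $a>0$. Here $\nabla_XZ=QX-g(X,Z)Z$. Since $|Z|=a$ is constant, $QZ=a^2Z$. Differentiating this and using the Codazzi condition gives
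\[
(\nabla_ZQ)X=(\nabla_XQ)Z=(a^2I-Q)\nabla_XZ=(a^2Q-Q^2)X.
\]
The traces of the powers of $Q$ are constant, so
\[
|a^2Q-Q^2|^2=\tr\big((a^2Q-Q^2)\nabla_ZQ\big)=D_Z\Big(\tfrac{a^2}{2}\tr Q^2-\tfrac13\tr Q^3\Big)=0.
\]
Differentiating $Q^2=a^2Q$ shows that $(\nabla_Xq)(X',X'')=0$ when $X'$ and $X''$ lie in the same eigenspace of $Q$. There are at most two eigenspaces, so among any three eigenvectors two lie in the same one. As $\nabla q$ is totally symmetric, $q$ is parallel.

The universal cover is therefore $\widetilde N\times L$ with $q=a^2g_L$. The field $Z$ is tangent to $L$, so $r$ is a function on $L$, and $\Hess r=a(g_L-dr^2)$. Thus $g_L=dr^2+e^{2ar}g_0$. Planes tangent to the level sets of $r$ have curvature $e^{-2ar}\sec_{g_0}-a^2$. This is bounded by homogeneity, so $g_0$ is flat. Hence $L$ is a line or a hyperbolic space of curvature $-a^2$.

Let $\delta=\delta_1\times\delta_2$ be a deck transformation. As observed by Wolf \cite{Wolf}, the distance from $p$ to $\delta p$ is constant: the lifted Killing fields of $M$ span every tangent space and their flows commute with $\delta$. So $\delta_2$ has bounded displacement. If $\dim L\geq2$, it fixes the sphere at infinity pointwise and is the identity. If $L$ is a line, it is the identity because it preserves $r$. The coordinate functions of the hyperboloid model of $L$ therefore descend to $M$, where they lie in $W$. This gives $TL\subset\cF$, which is impossible since $Z$ is nonzero, tangent to $L$, and perpendicular to $\cF$.
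\end{proof}

\end{document}
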